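\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newcommand{\fchar}{\mathrm{char}}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Six torsion points of order $2g+1$]
{Hyperelliptic curves with six torsion points of order $2g+1$:
a short proof of finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a hyperelliptic curve of genus $g>1$ over an algebraically closed
field, embedded in its jacobian by means of a marked Weierstrass point.
Bekker and Zarhin proved that, up to isomorphism, at most
$9(4g-1)\binom{2g}{g}^2$ such marked curves carry six or more points of
order $2g+1$. They assume that the characteristic is zero, or that $2g+1$
is a prime and the characteristic is an odd primitive root modulo $2g+1$.

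We give a short elementary proof of their theorem. It applies uniformly in
every characteristic not dividing $2(2g+1)$ and yields the smaller bound
$6g\binom{2g}{g}^2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $g>1$ and an algebraically closed field $K$ with
$\fchar(K)\ne2$. By a \emph{marked curve} we mean a pair $(\CC,\OO)$, where
$\CC$ is a smooth projective hyperelliptic curve of genus $g$ over $K$ and
$\OO$ is a Weierstrass point of $\CC$. The \emph{order} of a point
$P\in\CC(K)$ is the order of the class of $(P)-(\OO)$ in the jacobian of
$\CC$. In characteristic zero only finitely many points of $\CC$ have finite
order, by Raynaud's theorem \cite{Raynaud}.

The points of order at most $2$ are the Weierstrass points. Zarhin
\cite{Zarhin} showed that the orders $3,\dots,2g$ never occur; the genus $2$
case is due to Boxall and Grant \cite{BG}. The first interesting order is
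therefore $2g+1$. Points of this order come in pairs interchanged by the
hyperelliptic involution, and the following is known about their number.

\begin{itemize}
\item[(i)] It never exceeds $8g^2$ (Boxall \cite{Boxall}).
\item[(ii)] It is at most $2$ when $2g+1$ is a power of $\fchar(K)$.
Otherwise it is at least $4$ for infinitely many isomorphism classes of
marked curves (Bekker and Zarhin \cite{BZ20}).
\item[(iii)] For $g=2$ it exceeds $4$ for only finitely many isomorphism
classes (Boxall, Grant and Lepr\'evost \cite[Prop.~4.4]{BGL}).
\item[(iv)] It exceeds $4$ for at most $9(4g-1)\binom{2g}{g}^2$ isomorphism
classes, provided that either (a) $\fchar(K)=0$, or (b) $2g+1$ is a prime
and $\fchar(K)$ is a primitive root modulo $2g+1$ (Bekker and Zarhin
\cite[Theorem~1]{BZ}).
\end{itemize}

We give a simpler proof of (iv), in the following stronger form.

\begin{thm}\label{finite}
Suppose that $\fchar(K)$ does not divide $2(2g+1)$. Then there is a finite,
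possibly empty, set $S(g,K)$ of marked curves of genus $g$ over $K$ such that
\begin{enumerate}
\item[(1)] $\#S(g,K)\le 6g\binom{2g}{g}^2$;
\item[(2)] every marked curve of genus $g$ over $K$ with more than four
points of order $2g+1$ is isomorphic to a member of $S(g,K)$.
\end{enumerate}
\end{thm}

\begin{Rem}
Each of (a) and (b) implies that $\fchar(K)\nmid 2g+1$, and $6g<9(4g-1)$.
So Theorem~\ref{finite} contains (iv).
\end{Rem}

The same argument extends \cite[Theorem~2]{BZ}.

\begin{thm}\label{fields}
Suppose that $\fchar(K)$ does not divide $2(2g+1)$. Then every marked curve
of genus $g$ over $K$ with more than four points of order $2g+1$ can be
defined over a finite extension of the prime subfield of $K$.
\end{thm}

Three pairs of points of order $2g+1$, with abscissas $0,1,b$, give three
polynomials $u,v,w$ whose squares have explicitly known differences. Bekker
and Zarhin factor two of these differences, which leaves $b$ and two scalars
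undetermined. They bound first the number of curves with a given $b$ and then
the number of values of $b$. We take this setup and this two-step plan from
\cite{BZ20,BZ}. In \cite{BZ} the first step rests on the irreducibility of a
plane cubic and B\'ezout's theorem. The second eliminates the two scalars
from four nonlinear equations and computes the leading coefficient of the
resulting polynomial in $b$. That coefficient is shown to be nonzero by two
separate arithmetic arguments, which require (a) and (b) respectively.

The new idea is to evaluate at the roots of the \emph{third} difference,
$v^2-w^2$. This gives linear equations for the ratio of the two scalars. One
root determines the curve in terms of $b$. Two roots give an equation for
$b$, in the form of a $2\times2$ determinant, and we see that this equation
is nontrivial by looking at its constant term.

Section~\ref{sec2} contains the lemma that controls this constant term.
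Section~\ref{sec3} reproves the facts about hyperelliptic curves that we
need, and the two steps are carried out in Section~\ref{sec4}. None of the
results (i)--(iv) is used.

\section{Preliminaries}\label{sec2}

From now on $n=2g+1$ and $\fchar(K)\nmid 2n$. Denote by $K_0$ the field of
elements of $K$ that are algebraic over the prime subfield. The polynomial
\[
\Phi(z)=\frac{z^n-1}{z-1}=1+z+\dots+z^{2g}
\]
has $2g$ distinct roots, none equal to $1$. Let $M$ be the set of these
roots, and consider the $2g$-element set
\[
E=\Bigl\{\frac1{1-\eps}\ \Big|\ \eps\in M\Bigr\}\subset K_0^*.
\]
For distinct $a,c\in K$ we have
\begin{equation}\label{diff}
(x-a)^n-(x-c)^n=n(c-a)\prod_{\eta\in E}\bigl(x-a-(c-a)\eta\bigr).
\end{equation}
Indeed, both sides have degree $2g$ and the same leading coefficient, and
both vanish at the $2g$ points defined by $x-c=\eps(x-a)$, $\eps\in M$.

For a $g$-element subset $I\subset E$ put $\complement I=E\setminus I$ and
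\[
H_I(x)=\prod_{\eta\in I}(x-\eta),\qquad
H_{I,t}(x)=\prod_{\eta\in I}(x-t\eta).
\]

\begin{lem}\label{three}
The function $H_I(x)/x^g$ takes at least three distinct values on $E$.
\end{lem}

\begin{proof}
Its value at $x=1/(1-\eps)$ is $\prod_{\eta\in I}(1-\eta+\eta\eps)$, which is
a polynomial of degree $g$ in $\eps$. So it suffices to show that every monic
$Q\in K[z]$ of degree $g$ takes at least three values on $M$.

Suppose that $Q(M)\subset\{c_1,c_2\}$. Then $(Q-c_1)(Q-c_2)$ is monic of
degree $2g$ and vanishes on $M$, so it equals $\Phi$. Completing the square,
we get $\Phi=R^2+d$ with $d\in K$ and $\deg R=g$. Put
\[
T=(z-1)R^2=z^n-dz+d-1 .
\]
Since $R$ divides $T$ and $T'$, it divides
\[
nT-zT'=(1-n)dz+n(d-1).
\]
As $\deg R>1$, the latter polynomial is zero, and hence $d=1$. But then the
square $R^2=z+z^2+\dots+z^{2g}$ has a simple root at $0$, which is absurd.
\end{proof}

For each $I$ we fix, once and for all, a three-element set $E_I\subset E$ on
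which $H_I(x)/x^g$ is injective.

\section{Hyperelliptic curves}\label{sec3}

Every marked curve of genus $g$ has an equation $y^2=f(x)$, where $f\in K[x]$
is monic of degree $n$ without repeated roots and the marked point is the
unique point $\infty$ at infinity (see, e.g., \cite{Lock}). The next lemma is
part of \cite[Theorem~1]{BZ20}; we include the standard proof.

\begin{lem}\label{form}
If a point $P$ of this curve has order $n$ and $x(P)=a$, then
$f=(x-a)^n+s^2$ for some $s\in K[x]$ with $\deg s\le g$.
\end{lem}

\begin{proof}
Take a function with divisor $n(P)-n(\infty)$. It is regular away from
$\infty$, so it has the form $A(x)y+B(x)$ with $A,B\in K[x]$. The functions
$x$ and $y$ have poles of orders $2$ and $n$ at $\infty$. Since $n$ is odd,
the poles of the two summands cannot cancel, and so $A$ is a nonzero constant
and $\deg B\le g$. We may thus take the function to be $y-s(x)$ with
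$\deg s\le g$. If $c$ is a root of the monic degree $n$ polynomial $f-s^2$,
then $(c,s(c))$ lies on the curve and is a zero of $y-s(x)$, whence $c=a$.
\end{proof}

Now let the curve have more than four points of order $n$. They have at
least three distinct abscissas. After an affine change of $x$, and a
rescaling of $y$ that keeps $f$ monic, three of these abscissas are $0$, $1$
and some $b\ne0,1$. By Lemma~\ref{form},
\[
f=x^n+u^2=(x-1)^n+v^2=(x-b)^n+w^2,
\]
where $u,v,w\in K[x]$ have degree at most $g$. Put
\[
r_\eta(t)=t+(1-t)\eta\qquad(\eta\in E).
\]
Then \eqref{diff} gives
\begin{align}
v^2-u^2&=n\prod_{\eta\in E}(x-\eta),\label{vu}\\
w^2-u^2&=nb\prod_{\eta\in E}(x-b\eta),\label{wu}\\
v^2-w^2&=n(1-b)\prod_{\eta\in E}\bigl(x-r_\eta(b)\bigr).\label{vw}
\end{align}

The polynomials $v-u$ and $v+u$ have degree at most $g$, and their product
\eqref{vu} has degree $2g$. So both have degree $g$, and
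\begin{equation}\label{I}
v-u=\alpha H_I,\qquad v+u=\frac n\alpha\,H_{\complement I}
\end{equation}
for some $\alpha\in K^*$ and some $g$-element set $I\subset E$.

By \eqref{vw} we have $v=\pm w$ at each of the three points $r_\eta(b)$ with
$\eta\in E_I$. The same sign works for two of them. Replacing $w$ by $-w$ if
necessary, which does not affect $I$, we obtain distinct $\xi,\zeta\in E_I$
such that
\begin{equation}\label{equal}
v\bigl(r_\xi(b)\bigr)=w\bigl(r_\xi(b)\bigr),\qquad
v\bigl(r_\zeta(b)\bigr)=w\bigl(r_\zeta(b)\bigr).
\end{equation}
With this choice of $w$, we factor \eqref{wu} as we did \eqref{vu}:
\begin{equation}\label{J}
w-u=\beta H_{J,b},\qquad w+u=\frac{nb}\beta\,H_{\complement J,b}
\end{equation}
for some $\beta\in K^*$ and some $g$-element set $J\subset E$.

We call $(I,J,\{\xi,\zeta\})$ a \emph{type} of the pair $(f,b)$. Since
$\{\xi,\zeta\}$ is one of the three two-element subsets of $E_I$, there are
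at most $3\binom{2g}{g}^2$ types in all.

\section{Proof of Theorems \ref{finite} and \ref{fields}}\label{sec4}

Keep the notation of Section~\ref{sec3} and put $\rho=\beta/\alpha\in K^*$.
Let $r$ be either of the points $r_\xi(b)$, $r_\zeta(b)$. By \eqref{equal},
the left-hand sides in \eqref{I} agree at $r$ with those in \eqref{J}.
Therefore
\begin{equation}\label{main}
H_I(r)=\rho\,H_{J,b}(r),\qquad
\rho\,H_{\complement I}(r)=b\,H_{\complement J,b}(r).
\end{equation}

\subsection*{Step 1}
\emph{The type and $b$ determine $f$. If $b\in K_0$, then $f\in K_0[x]$.}

Take $r=r_\xi(b)$. If $H_I(r)\ne0$, then the first equation in \eqref{main}
shows that $H_{J,b}(r)\neq0$ and determines $\rho$. If $H_I(r)=0$, then
$H_{\complement I}(r)\ne0$ and the second equation determines $\rho$.

Computing the coefficient of $x^g$ in $2u$ from \eqref{I} and from \eqref{J},
we get $n/\alpha-\alpha=nb/\beta-\beta$. After multiplication by
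$\beta=\rho\alpha$ this reads
\[
\rho(\rho-1)\alpha^2=n(b-\rho).
\]
Here $\rho\ne1$, since otherwise $b=1$. So $\alpha^2$ is determined, and with
it
\[
f=x^n+u^2=x^n+\frac{(nH_{\complement I}-\alpha^2H_I)^2}{4\alpha^2}.
\]
If $b\in K_0$, these formulas show in turn that $r$, $\rho$, $\alpha^2$ and
the coefficients of $f$ lie in $K_0$.

\subsection*{Step 2}
\emph{Each type admits at most $2g$ values of $b$, and they lie in $K_0$.}

The first equation in \eqref{main} holds at both $r_\xi(b)$ and $r_\zeta(b)$,
with the same $\rho$. Hence $b$ is a root of the polynomial
\[
D(t)=H_I\bigl(r_\xi(t)\bigr)H_{J,t}\bigl(r_\zeta(t)\bigr)
    -H_I\bigl(r_\zeta(t)\bigr)H_{J,t}\bigl(r_\xi(t)\bigr)\in K_0[t],
\]
which depends only on the type and has degree at most $2g$. Since
$r_\eta(0)=\eta$ and $H_{J,0}(x)=x^g$, we have
\[
D(0)=\xi^g\zeta^g
\left(\frac{H_I(\xi)}{\xi^g}-\frac{H_I(\zeta)}{\zeta^g}\right).
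\]
This is nonzero because $\xi$ and $\zeta$ are distinct elements of $E_I$.
So $D\neq0$, and the claim follows.

\medskip

Let $S(g,K)$ consist of the marked curves $y^2=f(x)$, with $f$ monic of
degree $n$, that have points of order $n$ with abscissas $0$, $1$ and some
$b\ne0,1$. We saw in Section~\ref{sec3} that this set has property (2) of
Theorem~\ref{finite}, and that every such pair $(f,b)$ has a type. By Steps 1
and 2,
\[
\#S(g,K)\le 3\binom{2g}{g}^2\cdot 2g=6g\binom{2g}{g}^2 .
\]
This proves Theorem~\ref{finite}. The two steps also show that the
coefficients of each such $f$ lie in $K_0$. They therefore generate a finite
extension of the prime field, which proves Theorem~\ref{fields}. \qed

\begin{Rem}
The hypothesis $g>1$ enters only through Lemma~\ref{three}. It cannot be
dropped, since every elliptic curve over $K$ has eight points of order $3$
when $\fchar(K)\ne3$.
\end{Rem}

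\end{document}
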